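\documentclass{article}

\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setenumerate[1]{label=\arabic*)}
\setlist{nosep,leftmargin=*}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mF}{\mathcal{F}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\bar}[1]{\overline{#1}}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\mattwo}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

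\title{Indefinite Kasparov modules and Wick rotation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give an elementary proof of the theorem of van den Dungen and Rennie that Wick rotation is a bijection from indefinite Kasparov modules to pairs of Kasparov modules. Both directions follow from one explicit approximate solution of the equation $(S+T+i\mu)\psi=\eta$. Neither the local-global principle nor any existing theorem on sums of unbounded operators is used. The argument includes the regularity of the reverse Wick rotation, and it extends to weakly anti-commuting operators.
\end{abstract}

\parindent=0pt
\setlength{\parskip}{3pt plus 3pt minus 1pt}

\section{Introduction}

The cycles of unbounded $KK$-theory \cite{BJ83} are built on self-adjoint operators, which excludes the Dirac operator of an indefinite metric. Van den Dungen and Rennie \cite{vdDR16} therefore introduced \emph{indefinite} Kasparov modules, in which the operator $\D$ need not be symmetric. Instead, its real and imaginary parts $S$ and $T$ are required to almost anti-commute. Their main result \cite[Theorem 3.11]{vdDR16} states that
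$$
\D = \bar{S+iT} \quad\longleftrightarrow\quad (\D_+,\D_-) = (S+T,\,S-T)
$$
is a bijection between indefinite Kasparov modules and suitable pairs of ordinary ones. In this article we prove this theorem, with its original definitions, from textbook facts about regular operators.

The theorem rests on two analytic statements: the operators $S\pm T$ are regular and self-adjoint on $\Dom S\cap\Dom T$, and the closures of $S\pm iT$ are regular and mutually adjoint. The existing proofs treat these separately. In \cite{vdDR16} the first is deduced from a theorem of Kaad and Lesch \cite[Theorem 7.10]{KL12}, who establish self-adjointness and then obtain regularity from the local-global principle \cite{Pie06,KL12}. Lesch and Mesland \cite{LM19} later proved it under a weaker hypothesis and without localisation, through a study of the domains and resolvents of the second-order operators $S+T+\lambda^{-1}TS$. Van den Dungen \cite{vdD19} used their result to extend the bijection. For $S\pm iT$, both \cite{vdDR16} and \cite{vdD19} need a further argument, which computes the domain of an adjoint using the strong convergence of certain commutators. That argument does not give regularity. Accordingly, the regularity of the reverse Wick rotation is not addressed in the proof of \cite[Proposition 3.9]{vdDR16}, and it is removed from the definition in \cite{vdD19}.

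We obtain both statements from one computation. Let $P_n=(1+S^2/n^2)^{-1}$. We replace $S$ by the bounded operator $S_n=SP_{n^2}$, solve $(S_n+T+i\mu)\xi_n=\eta$, and apply $P_n$ to the solution. This gives
$$
(S+T+i\mu)P_n\xi_n - P_n\eta = (S-S_n)P_n\xi_n + [T,P_n]\xi_n .
$$
The operators $(S-S_n)P_n$ are uniformly bounded, because $S$ is cut off at the scale $n^2$ and the solution at the scale $n$. The commutators $[T,P_n]$ are uniformly bounded as well, because $P_n$ is an even function of $S$ and $T$ almost anti-commutes with $S$. Since $\|\xi_n\|\leq\|\eta\|/|\mu|$, the error is at most $\frac12\|\eta\|$ for large $|\mu|$. This forces $S+T+i\mu$ to have dense range, which gives self-adjointness and regularity together. We never need the commutators or the vectors $\xi_n$ to converge. The same computation for $2\times2$-matrices takes care of $S\pm iT$.

The ingredients have well-known sources. Solving an equation in which one summand has been made bounded is the method of Yosida approximation (see e.g.\ \cite{BCP70}), and smoothing by operators with uniformly bounded commutators goes back to Friedrichs \cite{Fri44}. On Hilbert modules, such approximate identities were studied in \cite{MR16,vdD18}. In particular, for the domain $\Dom S\cap\Dom T$, the statement of our Proposition~\ref{prop:criterion} is a special case of \cite[Theorem 3.5]{vdD18}, which is proved there by localisation. Our contribution is the direct proof of this criterion, and the observation that it yields both directions of the bijection.

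\Cref{sec:prelim} contains the criterion and its application to almost anti-commuting operators. In \cref{sec:indef} we recall the definitions from \cite{vdDR16} and prove the bijection. \Cref{sec:weak}, which is not needed for the main theorem, adapts the argument to the weaker hypothesis of Lesch and Mesland.

\section{Preliminaries on sums of operators on Hilbert modules}
\label{sec:prelim}

Let $E$ be a Hilbert module over a $C^*$-algebra $B$, with inner product $(\cdot|\cdot)$ and algebra of adjointable operators $\End_B(E)$. A closed operator $\D$ is \emph{regular} if $\D$ and $\D^*$ are densely defined and $1+\D^*\D$ has dense range. We use the following standard facts (see \cite[Chapters 9 and 10]{Lance95}, and \cite[Proposition 4.1]{KL12} for this form of the first).
\begin{enumerate}[label=(F\arabic*)]
\item A closed, densely defined, symmetric operator $\D$ is regular and self-adjoint if and only if both $\D\pm i\mu$ have dense range for some $\mu>0$. It then has a continuous functional calculus. In particular, $1+\D^2$ is surjective and $\|(\D+i\mu)^{-1}\|\leq|\mu|^{-1}$ for all real $\mu\neq0$.
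\item Adding a self-adjoint element of $\End_B(E)$ to a regular self-adjoint operator gives a regular self-adjoint operator (by (F1) and a Neumann series).
\item A regular operator satisfies $\D^{**}=\D$. A self-adjoint operator has no proper symmetric extension.
\item A bounded operator $G$ on $E$ with a densely defined adjoint is adjointable (since $\|G^*\eta\|=\sup_{\|\xi\|\leq1}\|(G\xi|\eta)\|\leq\|G\|\,\|\eta\|$).
\end{enumerate}
For closed operators $S$ and $T$, the inner product
$$
(\phi|\psi)_{S,T} := (\phi|\psi)+(S\phi|S\psi)+(T\phi|T\psi)
$$
makes $\Dom S\cap\Dom T$ a Hilbert $B$-module. Indeed, a Cauchy sequence for its norm $\|\cdot\|_{S,T}$ converges in both graph norms to the same limit.

\subsection{A criterion for regularity and self-adjointness}

Given regular self-adjoint operators $S$ and $T$ on $E$ and an integer $n\neq0$, we write
\begin{align*}
W &:= \Dom S\cap\Dom T , &
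R_n &:= \big(1+\tfrac inS\big)^{-1} , &
P_n &:= \tfrac12(R_n+R_{-n}) = \big(1+\tfrac1{n^2}S^2\big)^{-1} .
\end{align*}
The range of $R_n$ is $\Dom S$, and we have $\|R_n\|\leq1$ and $\|SR_n\|\leq|n|$. Since $\|\xi-R_n\xi\|\leq\|S\xi\|/|n|$ for $\xi\in\Dom S$, we have $P_n\eta\to\eta$ as $n\to\infty$ for every $\eta\in E$.

\begin{prop}
\label{prop:criterion}
Let $S$ and $T$ be regular self-adjoint operators on $E$, let $V\subset W$ be a submodule, and let $c\geq0$. Suppose that, for all sufficiently large $n$ and all $\xi\in\Dom T$, we have
$$
P_n\xi\in V \qquad\text{and}\qquad \big\|[T,P_n]\xi\big\|\leq c\,\|\xi\| .
$$
Then the closure of $(S+T)|_V$ is regular and self-adjoint.
\end{prop}
\begin{proof}
The operator $(S+T)|_V$ is symmetric, and $V$ is dense because $P_n\xi\to\xi$. By (F1), it suffices to show that $L:=(S+T+i\mu)V$ is dense for $\mu=\pm(2c+1)$.

The operator $S_n:=SP_{n^2}$ is bounded and self-adjoint, and it commutes with $P_n$. Moreover,
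$$
(S-S_n)P_n = \frac{S^2}{n^2+S^2}\cdot\frac{n^2S}{n^4+S^2}
$$
has norm at most $\frac12$. Given $\eta\in E$, we use (F2) to define
$$
\xi_n := (S_n+T+i\mu)^{-1}\eta\in\Dom T , \qquad\text{so that}\quad \|\xi_n\|\leq\|\eta\|/|\mu| .
$$
For large $n$ we have $P_n\xi_n\in V$ and
\begin{equation}
\label{eq:key}
(S+T+i\mu)P_n\xi_n - P_n\eta = (S-S_n)P_n\xi_n + [T,P_n]\xi_n .
\end{equation}
The right-hand side has norm at most $(\frac12+c)\|\xi_n\|\leq\frac12\|\eta\|$. Since $P_n\eta\to\eta$, we conclude that $\dist(\eta,L)\leq\frac12\|\eta\|$ for every $\eta\in E$. Applying this to $\eta-\zeta$ and taking the infimum over $\zeta\in L$ gives $\dist(\eta,L)\leq\frac12\dist(\eta,L)$. Hence $L$ is dense.
\end{proof}

\subsection{Almost anti-commuting operators}

The anti-commutator $\{S,T\}=ST+TS$ is defined on
$$
\mF := \{\psi\in W : S\psi\in\Dom T,\ T\psi\in\Dom S\} .
$$
On $\mF$ we have $(1-\frac inS)T = T(1+\frac inS)-\frac in\{S,T\}$. Evaluating at $R_n\xi$ and applying $R_{-n}$, we find
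\begin{equation}
\label{eq:resolvent}
TR_n\xi = R_{-n}\big(T\xi-\tfrac in\{S,T\}R_n\xi\big) \qquad\text{whenever } R_n\xi\in\mF .
\end{equation}

\begin{defn}[{\cite[Definition 2.8]{vdDR16}, following \cite{KL12}}]
\label{defn:almost}
Two regular self-adjoint operators form an \emph{almost anti-commuting pair} $(S,T)$ if some submodule $\mC\subset\Dom T$ is a core for $T$ and has the following properties for every $\mu\in\R\setminus\{0\}$:
\begin{enumerate}
\item $(S-i\mu)^{-1}\mC\subset W$ and $T(S-i\mu)^{-1}\mC\subset\Dom S$;
\item the map $\{S,T\}(S-i\mu)^{-1}\colon\mC\to E$ is the restriction of an element of $\End_B(E)$.
\end{enumerate}
\end{defn}

Note that $R_n=-in(S-in)^{-1}$ and $SR_n=-in(1-R_n)$. So if $\xi$ and $R_n\xi$ lie in $\Dom T$, then so does $SR_n\xi$. In particular, condition 1) gives $R_n\mC\subset\mF$. The passage from $\mC$ to $\Dom T$ in the next lemma is the usual one (cf.\ \cite[Proposition 7.3]{KL12} and \cite[\S2.3]{LM19}).

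\begin{lem}
\label{lem:commutator}
Let $(S,T)$ be an almost anti-commuting pair. Then there is a constant $C$ such that, for all $\psi\in\mF$, $\xi\in\Dom T$, and $n\geq1$,
$$
\|\{S,T\}\psi\|\leq C\big(\|\psi\|+\|S\psi\|\big) , \qquad P_n\xi\in\mF , \qquad \big\|[T,P_n]\xi\big\|\leq2C\|\xi\| .
$$
\end{lem}
\begin{proof}
For $n\neq0$, let $K_n\in\End_B(E)$ extend $\{S,T\}R_n|_{\mC}$. By \eqref{eq:resolvent}, for $\xi\in\mC$ we have
$$
TR_n\xi=R_{-n}\big(T\xi-\tfrac inK_n\xi\big) .
$$
The right-hand side is continuous in the graph norm of $T$. As $T$ is closed and $\mC$ is a core, $R_n$ preserves $\Dom T$ and this formula holds for all $\xi\in\Dom T$. It shows that $TR_n\xi\in\Dom S$, so $R_n\xi\in\mF$, and hence also $P_n\xi\in\mF$. Comparing the formula with \eqref{eq:resolvent} gives $\{S,T\}R_n=K_n$ on $\Dom T$.

For $\psi\in\mF$ we have $(1+iS)\psi\in\Dom T$, so $\{S,T\}\psi=K_1(1+iS)\psi$. This proves the first inequality with $C:=\|K_1\|$. Inserting it into \eqref{eq:resolvent}, we obtain
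$$
\big\|(TR_n-R_{-n}T)\xi\big\| \leq \frac{C}{|n|}\big(1+|n|\big)\|\xi\| \leq 2C\|\xi\| .
$$
Finally, $[T,P_n]$ is the average of $TR_n-R_{-n}T$ and $TR_{-n}-R_nT$.
\end{proof}

\begin{thm}
\label{thm:sums}
Let $(S,T)$ be an almost anti-commuting pair. Then:
\begin{enumerate}
\item the operators $S\pm T$ with domain $W$ are regular and self-adjoint;
\item the closures of $(S+iT)|_W$ and $(S-iT)|_W$ are regular, and each is the adjoint of the other.
\end{enumerate}
\end{thm}
\begin{proof}
1) Since $(S,-T)$ also almost anti-commutes, it is enough to consider $S+T$. We start with the standard graph norm estimate (cf.\ \cite[Proposition 3.1]{LM19}). For $\psi\in\mF$ we have
$$
(\psi|\psi)_{S,T} = (\psi|\psi)+\big((S+T)\psi\,\big|\,(S+T)\psi\big)-\big(\psi\,\big|\,\{S,T\}\psi\big) .
$$
We take norms, use $\|(S+T)\psi\|\leq2\|\psi\|_{S,T}$ and $\|\{S,T\}\psi\|\leq2C\|\psi\|_{S,T}$, and divide by $\|\psi\|_{S,T}$, to get
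\begin{equation}
\label{eq:graph}
\|\psi\|_{S,T} \leq (1+2C)\|\psi\|+2\|(S+T)\psi\| .
\end{equation}
As $W$ is complete, the closure of $(S+T)|_{\mF}$ is therefore a restriction of the symmetric operator $(S+T)|_W$. By Lemma~\ref{lem:commutator} and Proposition~\ref{prop:criterion} with $V=\mF$, this closure is regular and self-adjoint. By (F3) the two operators coincide.

2) On $E\oplus E$, consider the regular self-adjoint operators
\begin{align*}
\til S &:= \mattwo{0}{S}{S}{0} , & \til T &:= \mattwo{0}{-iT}{iT}{0} .
\end{align*}
We have $(1+\til S^2/n^2)^{-1}=P_n\oplus P_n$. By Lemma~\ref{lem:commutator}, this operator maps $\Dom\til T$ into $W\oplus W$, and its commutator with $\til T$, whose off-diagonal entries are $\mp i[T,P_n]$, is bounded uniformly in $n$. By Proposition~\ref{prop:criterion}, the closure of $\til S+\til T$ on $W\oplus W$ is regular and self-adjoint. This closure is
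$$
M = \mattwo{0}{Y}{X}{0} , \qquad\text{where}\quad X:=\bar{(S+iT)|_W} , \quad Y:=\bar{(S-iT)|_W} .
$$
The equality $M=M^*$ says that $X^*=Y$ and $Y^*=X$. Since $1+M^2=(1+X^*X)\oplus(1+Y^*Y)$ is surjective, $X$ and $Y$ are regular.
\end{proof}

\section{Indefinite Kasparov modules}
\label{sec:indef}

From now on, $A$ and $B$ are (separable) $\Z_2$-graded $C^*$-algebras, and $\A\subset A$ is a separable dense $*$-subalgebra. The module $E$ is $\Z_2$-graded and countably generated, and it carries a graded $*$-homomorphism $\pi\colon A\to\End_B(E)$. Adjoints, linear combinations, and closures of odd operators are odd, so the parity of the operators constructed below needs no further comment.

Let $\D$ be a regular operator for which $\Dom\D\cap\Dom\D^*$ is dense. Then $\Re\D$ and $\Im\D$ denote the closures of the symmetric operators $\frac12(\D+\D^*)$ and $-\frac i2(\D-\D^*)$ on this domain. The \emph{Wick rotations} of $\D$ are
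$$
\D_\pm:=\Re\D\pm\Im\D \qquad\text{on } \Dom\Re\D\cap\Dom\Im\D .
$$
For self-adjoint operators $\D_1$ and $\D_2$ with $\Dom\D_1\cap\Dom\D_2$ dense, the \emph{reverse Wick rotation} of $(\D_1,\D_2)$ is the closure of
$$
\tfrac12(\D_1+\D_2)+\tfrac i2(\D_1-\D_2) \qquad\text{on } \Dom\D_1\cap\Dom\D_2 .
$$

\begin{defn}[{\cite[Definition 3.1]{vdDR16}}]
\label{defn:indef}
Let $\D$ be an odd regular operator on $E$. The triple $(\A,E_B,\D)$ is an \emph{indefinite unbounded Kasparov $A$-$B$-module} if, for some linear subspace $\E\subset\Dom\D\cap\Dom\D^*$:
\begin{enumerate}
\item $\E$ is $\|\cdot\|_{\D,\D^*}$-dense in $\Dom\D\cap\Dom\D^*$, and it is a core for $\D$ and for $\D^*$;
\item $\Re\D$ and $\Im\D$ are regular and self-adjoint, and $\E$ is a core for each;
\item $(\Re\D,\Im\D)$ is an almost anti-commuting pair;
\item for $a\in\A$, the operator $\pi(a)$ maps $\E$ into $\Dom\D\cap\Dom\D^*$, and its graded commutators with $\D$ and $\D^*$ are bounded on $\E$;
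\item for $a\in A$, the map $\pi(a)\circ\iota$ is compact, where $\iota$ is the inclusion into $E$ of the Hilbert module $\Dom\D\cap\Dom\D^*$ with inner product $(\cdot|\cdot)_{\D,\D^*}$.
\end{enumerate}
\end{defn}

Compactness of a map between Hilbert modules is defined in terms of their inner products. We therefore relate condition 5) to resolvents by means of a unitary.

\begin{lem}
\label{lem:compact}
Let $\D_1$ and $\D_2$ be regular self-adjoint operators with the same domain $W$. Equip $W$ with $(\cdot|\cdot)_{\D_1,\D_2}$, and let $\iota\colon W\to E$ be the inclusion. For $a\in A$, $j\in\{1,2\}$, and either sign, $\pi(a)\circ\iota$ is compact if and only if $\pi(a)(\D_j\pm i)^{-1}$ is compact.
\end{lem}
\begin{proof}
By symmetry we may take $j=1$. The operator $G:=\D_2(\D_1\pm i)^{-1}$ is bounded by the closed graph theorem. Its adjoint is defined on $W$, so $G\in\End_B(E)$ by (F4). For $\psi=(\D_1\pm i)^{-1}\xi$ we have $(\psi|\psi)_{\D_1,\D_2}=(\xi|(1+G^*G)\xi)$. Hence the bijection $U:=(\D_1\pm i)^{-1}(1+G^*G)^{-1/2}\colon E\to W$ is unitary. The operator $\pi(a)\iota U$ is the product of $\pi(a)(\D_1\pm i)^{-1}$ with an invertible element of $\End_B(E)$, and the claim follows.
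\end{proof}

\subsection{Pairs of Kasparov modules}

An odd regular self-adjoint operator $\D$ defines an \emph{unbounded Kasparov module} $(\A,E_B,\D)$ if each element of $\pi(\A)$ preserves $\Dom\D$ and has bounded graded commutator with $\D$, and $\pi(a)(\D\pm i)^{-1}$ is compact for all $a\in A$. By (F4), the commutators then extend to elements of $\End_B(E)$.

\begin{defn}[{\cite[Definition 3.6]{vdDR16}}]
\label{defn:pair}
Two unbounded Kasparov modules $(\A,E_B,\D_1)$ and $(\A,E_B,\D_2)$ form a \emph{pair of unbounded Kasparov $A$-$B$-modules} $(\A,E_B,\D_1,\D_2)$ if, for some linear subspace $\E\subset\Dom\D_1\cap\Dom\D_2$:
\begin{enumerate}
\item $\E$ is a core for $\D_1$ and for $\D_2$;
\item the closures of $\D_1+\D_2$ and $\D_1-\D_2$ are regular and self-adjoint, and $\E$ is a core for each;
\item these closures, in this order, form an almost anti-commuting pair.
\end{enumerate}
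\end{defn}

With Theorem~\ref{thm:sums} in hand, what remains is a comparison of domains, along the lines of \cite[\S3.1]{vdDR16}. In both directions we will find that $\D=S+iT$ and $\D^*=S-iT$ on $W$. Expanding the inner products then gives
\begin{equation}
\label{eq:inner}
(\phi|\psi)_{\D,\D^*} = (\phi|\psi)+2(S\phi|S\psi)+2(T\phi|T\psi) = (\phi|\psi)_{S+T,S-T} , \qquad \phi,\psi\in W .
\end{equation}

\begin{prop}[Wick rotation]
\label{prop:wick}
If $(\A,E_B,\D)$ is an indefinite unbounded Kasparov $A$-$B$-module, then $(\A,E_B,\D_+,\D_-)$ is a pair of unbounded Kasparov $A$-$B$-modules, and its reverse Wick rotation is $\D$.
\end{prop}
\begin{proof}
We apply Theorem~\ref{thm:sums} to $S:=\Re\D$ and $T:=\Im\D$. The operators $\D_\pm=S\pm T$ are regular and self-adjoint on $W$, and their reverse Wick rotation is $X:=\bar{(S+iT)|_W}$. Since $\E\subset\Dom\D\cap\Dom\D^*\subset W$ is a core for $\D$ and $\D^*$, we have $\D\subset X$ and $\D^*\subset\bar{(S-iT)|_W}=X^*$. Taking adjoints in the second inclusion gives $X\subset\D^{**}=\D$. Thus $\D=X$, and consequently $\Dom\D\cap\Dom\D^*=W$.

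Let $a\in\A$. By condition 4) of Definition~\ref{defn:indef}, the map $\pi(a)\colon\E\to W$ is bounded for $\|\cdot\|_{\D,\D^*}$. As $\E$ is dense in the complete space $W$, the operator $\pi(a)$ preserves $W$, and its graded commutators with $\D$ and $\D^*$ are bounded on $W$ (cf.\ \cite[Proposition 2.1]{FMR14}). The same holds for its graded commutators with $\D_\pm$, which are linear combinations of $\D|_W$ and $\D^*|_W$. By condition 5), \eqref{eq:inner}, and Lemma~\ref{lem:compact}, both $(\A,E_B,\D_\pm)$ are therefore unbounded Kasparov modules.

Finally, $W\supset\E$ is a core for $S$ and $T$, so $\D_++\D_-$ and $\D_+-\D_-$ have closures $2S$ and $2T$. Hence Definition~\ref{defn:pair} is satisfied with the subspace $W$.
\end{proof}

\begin{prop}[reverse Wick rotation]
\label{prop:reverse}
If $(\A,E_B,\D_1,\D_2)$ is a pair of unbounded Kasparov $A$-$B$-modules with reverse Wick rotation $\D$, then $(\A,E_B,\D)$ is an indefinite unbounded Kasparov $A$-$B$-module, and $(\D_+,\D_-)=(\D_1,\D_2)$.
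\end{prop}
\begin{proof}
We apply Theorem~\ref{thm:sums} to the closures $S$ and $T$ of $\frac12(\D_1+\D_2)$ and $\frac12(\D_1-\D_2)$. The self-adjoint operators $S+T$ and $S-T$ agree with $\D_1$ and $\D_2$, respectively, on their core $\E\subset W$. By (F3) we get $\D_1=S+T$ and $\D_2=S-T$, both with domain $W$. Therefore $\D=\bar{(S+iT)|_W}$ is regular, and $\D^*=\bar{(S-iT)|_W}$.

Now $\Re\D$ and $\Im\D$ are closed symmetric extensions of $S|_\E$ and $T|_\E$, so by (F3) they equal $S$ and $T$. This gives $(\D_+,\D_-)=(\D_1,\D_2)$ and
$$
W\subset\Dom\D\cap\Dom\D^*\subset\Dom\Re\D\cap\Dom\Im\D=W .
$$
Thus conditions 1)--3) of Definition~\ref{defn:indef} hold with the subspace $W$. Condition 4) holds because $\D|_W$ and $\D^*|_W$ are linear combinations of $\D_1$ and $\D_2$, and condition 5) follows from \eqref{eq:inner} and Lemma~\ref{lem:compact}.
\end{proof}

Two indefinite modules, or two pairs, are \emph{unitarily equivalent} if one even unitary intertwines the representations of $A$ and the corresponding operators.

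\begin{thm}[{\cite[Theorem 3.11]{vdDR16}}]
\label{thm:main}
Wick rotation is a bijection from the indefinite unbounded Kasparov $A$-$B$-modules onto the pairs of unbounded Kasparov $A$-$B$-modules, with reverse Wick rotation as its inverse. It induces a bijection on unitary equivalence classes.
\end{thm}
\begin{proof}
By Propositions~\ref{prop:wick} and~\ref{prop:reverse}, the two maps are well-defined and mutually inverse. Both respect unitary equivalence, because conjugation by a unitary commutes with taking adjoints, linear combinations, and closures.
\end{proof}

\section{Weakly anti-commuting operators}
\label{sec:weak}

For the Dirac operator of a general pseudo-Riemannian metric, one has to allow $\{S,T\}$ to be bounded relative to $S$ and $T$ together \cite{vdD19}. Following \cite[Definition 2.1]{LM19}, we call two regular self-adjoint operators $S$ and $T$ \emph{weakly anti-commuting} if $T$ has a core $\mC$ with $(S-i\mu)^{-1}\mC\subset\mF$ for all real $\mu$ with $|\mu|$ large, and there is a constant $C>0$ with $(\{S,T\}\psi|\{S,T\}\psi)\leq C^2(\psi|\psi)_{S,T}$ for $\psi\in\mF$. Of this inequality we need only the consequence
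\begin{equation}
\label{eq:weak}
\|\{S,T\}\psi\|\leq C\big(\|\psi\|+\|S\psi\|+\|T\psi\|\big) , \qquad \psi\in\mF .
\end{equation}
Unlike \cite{vdD19}, we keep the regularity of $\D$ in Definition~\ref{defn:indef}. It enters Proposition~\ref{prop:wick} through the equality $\D^{**}=\D$.

\begin{thm}[cf.\ {\cite[Theorem 2.6]{LM19} and \cite[\S4]{vdD19}}]
Theorem~\ref{thm:sums} holds for weakly anti-commuting pairs. Consequently, Theorem~\ref{thm:main} remains true when `almost' is replaced by `weakly' in Definitions~\ref{defn:indef} and~\ref{defn:pair}.
\end{thm}
\begin{proof}
We first replace Lemma~\ref{lem:commutator}. Let $|n|\geq2C$ be large, let $\xi\in\mC$, and put $\delta:=\|(TR_n-R_{-n}T)\xi\|$. From \eqref{eq:resolvent} and \eqref{eq:weak} we get
$$
\delta \leq \frac C{|n|}\Big((1+|n|)\|\xi\|+\|R_{-n}T\xi\|+\delta\Big) ,
\qquad\text{and hence}\qquad
\delta \leq 4C\|\xi\|+\frac{2C}{|n|}\|R_{-n}T\xi\| .
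$$
So $R_n\colon\mC\to\mF$ is continuous from the graph norm of $T$ to $\|\cdot\|_{S,T}$. It follows that $R_n$ maps $\Dom T$ into the closure $V$ of $\mF$ in $W$, and that the bound on $\delta$ holds for all $\xi\in\Dom T$. Since $R_{\pm n}^*R_{\pm n}=P_n$, averaging over $\pm n$ gives, for large $n$ and with $c:=4C$,
\begin{equation}
\label{eq:weak_comm}
\big\|[T,P_n]\xi\big\| \leq c\,\Big(\|\xi\|+\frac1n\big\|P_n^{1/2}T\xi\big\|\Big) , \qquad \xi\in\Dom T .
\end{equation}

This bound suffices in Proposition~\ref{prop:criterion}. Indeed, in its proof we have $T\xi_n=\eta-i\mu\xi_n-S_n\xi_n$ and $\|P_n^{1/2}S_n\|\leq n$, so that $\|P_n^{1/2}T\xi_n\|\leq2\|\eta\|+n\|\xi_n\|$. If we choose $\mu=\pm(4c+1)$, the right-hand side of \eqref{eq:key} has norm at most
$$
\big(\tfrac12+2c\big)\|\xi_n\|+\tfrac{2c}n\|\eta\| \leq \big(\tfrac12+\tfrac{2c}n\big)\|\eta\| .
$$
Letting $n\to\infty$, we again obtain $\dist(\eta,L)\leq\frac12\|\eta\|$, so $L$ is dense.

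We can now repeat the proof of Theorem~\ref{thm:sums}. In part 1), the estimate \eqref{eq:graph} holds on $\mF$ with $3C$ in place of $2C$. It extends by continuity to $V$, which then takes over the role of $\mF$. In part 2), the pair $(\til S,\til T)$ satisfies \eqref{eq:weak_comm} with $2c$ in place of $c$, because the norm of a vector in $E\oplus E$ lies between the maximum and the sum of the norms of its components.

Lastly, \cref{sec:indef} uses only two properties of almost anti-commuting pairs: Theorem~\ref{thm:sums}, and invariance under multiplying both operators by $2$ or $\frac12$. Weakly anti-commuting pairs have both.
\end{proof}

\end{document}
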